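# Minimax Rate-Optimal Regret for Logistic Contextual Bandits via Action-wise Debiasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logistic bandits are a standard model for sequential decisions with binary outcomes. With $d$ features and polynomially many actions, linear bandits can be learned after about $d$ rounds, whereas the best logistic guarantees carry an additive term of order $d^2$ or larger. Whether this gap is intrinsic has been an open question. In this article, we show that it is not. We debias the linear predictor of each action separately, using an initial estimator fitted for that action alone. The resulting confidence bound is dimension-free and needs no burn-in. For any predetermined sequence of sets of $K$ actions, it yields regret of order $\sqrt{d\nu T\log K}+\kappa d\log K$, up to logarithms and powers of the parameter norm. Here $\nu$ is the average reward variance of the best actions, and $1/\kappa$ is a lower bound on the variance of all available actions. A lower bound matches both terms in the same sense, provided $K$ is not too small. It also shows that the familiar term $\kappa d^2$ is unavoidable with exponentially many actions. The upper bound extends to kernel models and general smooth links.

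**Keywords:** Burn-in; Debiased estimator; Generalized linear bandit; Logistic bandit; Minimax regret.

## 1 Introduction

Many decision problems present a sequence of individuals, each with a menu of actions, and reveal only the outcome of the action taken. News recommendation (Li et al., 2010) and adaptive treatment assignment are typical examples. The outcome is often binary, which makes logistic regression the natural model (Filippi et al., 2010).

When there are many features, the length of the initial learning period matters as much as the long-run rate. Linear models admit regret of order $\sqrt{dT}$, up to logarithms, at every horizon $T$ (Auer, 2002; Chu et al., 2011; Li et al., 2019). This guarantee is informative once $T$ exceeds $d$. Its logistic counterparts are informative only once $T$ exceeds $d^2$.

### 1.1 Related Works

In round $t=1,\dots,T$, the learner sees a set $\mathcal A_t$ of at most $K$ feature vectors, selects $X_t\in\mathcal A_t$, and observes
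$$
Y_t\sim\mathrm{Bernoulli}\{\mu(X_t^\top\theta^*)\},\qquad \mu(s)=(1+e^{-s})^{-1}. \tag{1}
$$
With $z_t^*=\max_{x\in\mathcal A_t}x^\top\theta^*$, define the regret and the total variance of the best actions by
$$
R_T=\sum_{t=1}^T\{\mu(z_t^*)-\mu(X_t^\top\theta^*)\},\qquad N_T=\sum_{t=1}^T\dot\mu(z_t^*).
$$
We write $\nu$ for an upper bound on $N_T/T$, and $1/\kappa$ for a lower bound on the reward variances.

For unrestricted action sets, Faury et al. (2020) removed $\kappa$ from the leading term, and Abeille et al. (2021) and Lee et al. (2024) obtained the variance factor $\nu$. For finite sets, the factor $d$ in the leading term improves to $\sqrt d$ through fixed-design confidence bounds. Those of Li et al. (2017) and Jun et al. (2021) require a burn-in. In the latter work, every leverage must be of order $1/d$ or less, which takes at least order $d^2$ observations. Recently, Bae and Lee (2026) removed the assumption of diverse contexts by sample splitting and a Newton correction. Table 1 collects the rates.

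**Table 1.** Regret bounds, omitting logarithms and the parameter norm. The first two rows follow Bae and Lee (2026), at the most favorable diversity constant.

| Work | Action sets | Regret |
|---|---|---|
| Li et al. (2017) | i.i.d., diverse | $\kappa\sqrt{dT}+\kappa^8d^5$ |
| Jun et al. (2021) | i.i.d., diverse | $\sqrt{dT}+d^5+\kappa^2d^3$ |
| Lee et al. (2024) | arbitrary | $d\sqrt{\nu T}+\kappa d^2$ |
| Mason et al. (2022) | one fixed set | $\sqrt{d\nu T}+\kappa d^2$ |
| Bae and Lee (2026) | predetermined | $\kappa\sqrt{dT}+\kappa^{5/2}d^{5/2}$ |
| This article | predetermined | $\sqrt{d\nu T}+\kappa d$ |

Mason et al. (2022) asked whether the term $d^2$ makes logistic bandits fundamentally harder than linear bandits. They argued that the bias of maximum likelihood may force it, and conjectured that a bias correction could reduce it to $d^{4/3}$. Some dependence on $\kappa$ is known to be necessary (Dong et al., 2019; Jun et al., 2021), but those results do not determine its joint dependence with $d$ and $K$.

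In a related problem, Kayal et al. (2025) report pointwise intervals and near-optimal regret for kernel models with preference feedback on a fixed domain. Their results do not cover changing action sets or the variance factor $\nu$.

### 1.2 Our Contributions

Our starting point is the estimator of Sun and Xia (2025) for individualized quantile treatment effects. Following Cai et al. (2021), they debias a linear functional as a whole. They also divide each score by an estimate of its derivative, so that the projection direction only has to balance an ordinary Gram matrix. Guo et al. (2021) use a similar linearization in sparse logistic regression.

We observe that this weighting allows the usual order of the steps to be reversed. The direction can be computed first, and the initial estimator can then be fitted to make the remainder small *for that direction*.

This leads to four contributions. First, we obtain a variance-sensitive confidence bound for arbitrary designs and loadings. Second, we answer the question of Mason et al. (2022): the additive term is linear in $d$, which is below their conjectured order, even when the action sets change. Third, we prove a lower bound that matches both terms. Fourth, we extend the upper bound to general smooth links, and we remove the dependence on the parameter norm when the action set is fixed.

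### 1.3 Outline of the Paper

Section 2 describes the estimator and the policy. Section 3 states their guarantees and the minimax rate, and Section 4 discusses limitations. The proofs are in the Supplementary Material that follows the references. The article is theoretical and reports no experiments.

### 1.4 Notation

Features lie in a separable Hilbert space of dimension $d\le\infty$, with inner product $x^\top\theta$ and norm $\|\cdot\|$. For a positive operator $V$, let $\|x\|_V^2=x^\top Vx$. The letters $c,C$ denote positive universal constants whose values may change, and $a\lesssim b$ means $a\le Cb$. Let $[q]=\{1,\dots,q\}$, and let $\mathbb I\{\cdot\}$ be the indicator function. Since $\dot\mu=\mu(1-\mu)$ and $|\ddot\mu|\le\dot\mu$,
$$
\dot\mu(s)\le e^{|s-s'|}\dot\mu(s')\quad\text{for all }s,s'. \tag{2}
$$

## 2 Methodology

Throughout, features have norm at most one. The number $S\ge1$ is a known bound on $\|\theta^*\|$.

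### 2.1 Estimation for the Linear Predictor $x^\top\theta^*$

Consider fixed vectors $x_1,\dots,x_n$ with independent responses $Y_i$ from (1). Define a pseudo-response and a loss by
$$
\psi(s,y)=s+\frac{y-\mu(s)}{\dot\mu(s)},\qquad 
\ell(s,y)=y(e^{-s}-s)+(1-y)(e^s+s).
$$

> **Algorithm 1.** A debiased estimator of $x^\top\theta^*$.
>
> **Input:** a loading $x$, data $(x_i,Y_i)$, design weights $u_i>0$, and $\lambda>0$.
>
> Step 1. **Projection construction:** Set
> $$V=\lambda I+\sum_iu_ix_ix_i^\top,\qquad M=V^{-1}x,\qquad w_i=u_ix_i^\top M.$$
>
> Step 2. **Initial estimation:** Solve the convex program
> $$\widehat\theta_x\in\arg\min_{\|\theta\|\le S}\sum_i|w_i|\,\ell(x_i^\top\theta,Y_i).$$
>
> Step 3. **Debiasing:** Compute $\widehat z(x)=\sum_iw_i\,\psi(x_i^\top\widehat\theta_x,Y_i)$.
>
> **Output:** $\widehat z(x)$.

If accurate preliminary values $\widetilde z_i$ of $x_i^\top\theta^*$ are already available, Step 2 can be skipped. In that case we use
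$$
\widehat z^{\,\mathrm{pre}}(x)=\sum_iw_i\,\psi(\widetilde z_i,Y_i). \tag{3}
$$

### 2.2 Detailed Explanations for Algorithm 1

The mean of $\psi(s,Y_i)$ differs from $x_i^\top\theta^*$ by a term of second order in $s-x_i^\top\theta^*$. For an initial estimator $\widehat\theta$, the bias therefore behaves like
$$
\sum_i|w_i|\{x_i^\top(\widehat\theta-\theta^*)\}^2 .
$$
Bounding this sum through the global accuracy of a common $\widehat\theta$ introduces the dimension and leads to a burn-in condition. However, the sum is itself a weighted prediction risk, and Step 2 minimizes an empirical version of it. This is possible because the $w_i$ do not depend on the initial estimator. In an ordinary Newton correction they do, through the Hessian.

The loss $\ell$ is known from covariate balancing (Zhao, 2019). We use it because, with primes denoting derivatives in $s$,
$$
\begin{aligned}
\ell'&=-\frac{y-\mu}{\dot\mu}, &\qquad \ell''&=ye^{-s}+(1-y)e^s,\\
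\psi'&=(2\mu-1)\frac{y-\mu}{\dot\mu}, &\qquad \psi''&=ye^{-s}-(1-y)e^s.
\end{aligned}\tag{4}
$$
Thus $|\psi''|\le\ell''$ for every observation. The curvature of the loss dominates that of the estimator, so the same data can be used in Steps 2 and 3.

### 2.3 Sequential Decisions

We place Algorithm 1 in the layered scheme of Auer (2002). Observations are downweighted according to their uncertainty, as in Zhao et al. (2023).

Let $\Gamma\ge1$ be a known upper bound on $\log\det(I+S^2\sum_{t\le T}x_tx_t^\top)$ over all choices $x_t\in\mathcal A_t$. In $\mathbb R^d$ one may take $\Gamma=d\log(e+S^2T/d)$. For $\delta\in(0,1)$, set
$$
L=\lceil\log_2T\rceil,\qquad \Lambda=\log\frac{6KT(L+1)}{\delta},\qquad \epsilon_l=2^{-l},\qquad l_0=\lceil\log_2(8\sqrt\Gamma)\rceil .
$$
Call level $l$ *coarse* if $l\le l_0$ and *fine* otherwise. Let $\rho_l=\epsilon_l/(14S\sqrt\Lambda)$ at coarse levels and $\rho_l=\epsilon_l/(14\sqrt\Lambda)$ at fine levels. All ties are broken by a fixed rule.

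> **Algorithm 2.** Action-wise debiased elimination.
>
> Start with empty data sets $D_l$ and $V_l=S^{-2}I$ for $0\le l\le L$. In round $t$, set $A=\mathcal A_t$ and repeat the following for $l=0,\dots,L$.
>
> Step 1. **Exploration:** If some $x\in A$ has $\|x\|_{V_l^{-1}}>\rho_l$, play it and set
> $$v_t=\begin{cases}1/\kappa,&l=0,\\ \dot\mu\{\widehat z_{t,0}(x)\}/e,&l\ge1,\end{cases}\qquad u_t=\frac{v_t\rho_l^2}{\|x\|^2_{V_l^{-1}}}.$$
> Store $(x,Y_t,u_t)$ in $D_l$, together with $\widetilde z_t=\widehat z_{t,l-1}(x)$ if $l$ is fine. Add $u_txx^\top$ to $V_l$ and end the round.
>
> Step 2. **Elimination:** Otherwise, compute $\widehat z_{t,l}(x)$ from $D_l$ for each $x\in A$, with $\lambda=S^{-2}$. Use Algorithm 1 at coarse levels and (3) at fine levels. Keep only the actions whose estimates are within $2\epsilon_l$ of the largest.
>
> If the round passes level $L$, play a remaining action and store nothing.

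## 3 Theoretical Results

### 3.1 Concentration of the Debiased Estimator

We use the following conditions.

**Condition 1.** The sets $\mathcal A_1,\dots,\mathcal A_T$ are fixed before play, although each is revealed only in its own round. Each contains at most $K$ vectors of norm at most one, and $T\ge2$.

**Condition 2.** For known $S\ge1$ and $\kappa\ge4$, we have $\|\theta^*\|\le S$ and $\dot\mu(x^\top\theta^*)\ge1/\kappa$ for all $x\in\bigcup_t\mathcal A_t$.

**Remark 1.** By conditioning, Condition 1 covers random contexts generated independently of the interaction, as in Bae and Lee (2026). No diversity is assumed. The choice $\kappa=1/\dot\mu(S)$ is always valid, and it gives $S\le\log\kappa$.

In the setting of Section 2.1, write $z_i=x_i^\top\theta^*$, $\xi_i=\{Y_i-\mu(z_i)\}/\dot\mu(z_i)$ and $\sigma=\|x\|_{V^{-1}}$. Define the centered sums
$$
G_0=\sum_iw_i\xi_i,\qquad G_1=\sum_i|w_i|\xi_ix_i,\qquad G_2=\sum_iw_i\{2\mu(z_i)-1\}\xi_ix_i .
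$$
We first bound the remainder deterministically.

**Proposition 3.1.** *For every realization of the responses,*
$$
|\widehat z(x)-x^\top\theta^*-G_0|\le S\sqrt\lambda\,\sigma+2S(\|G_1\|+\|G_2\|).
$$

The initial estimator does not appear on the right side, so concentration follows directly.

**Proposition 3.2.** *Let $\Lambda\ge1$ and $0<\lambda\le\Lambda$. Suppose that the weights are deterministic and satisfy*
$$
u_i\le\dot\mu(z_i),\qquad u_i\|x_i\|_{V^{-1}}\le\dot\mu(z_i)/\sqrt\Lambda\qquad\text{for all }i. \tag{5}
$$
*(a) With probability at least $1-6e^{-\Lambda}$,*
$$|\widehat z(x)-x^\top\theta^*|\le12S\sqrt\Lambda\,\sigma .$$
*(b) Suppose also that $\lambda=S^{-2}$, and that the $\widetilde z_i$ are deterministic with $|\widetilde z_i-z_i|\le\epsilon\le1$. Then, with probability at least $1-2e^{-\Lambda}$,*
$$
|\widehat z^{\,\mathrm{pre}}(x)-x^\top\theta^*|\le\Big\{7\sqrt\Lambda+\epsilon^2\Big(\sum_iu_i\Big)^{1/2}\Big\}\sigma .
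$$

**Remark 2.** Requirement (5) restricts the weights and not the design. If $\lambda=\Lambda$, its second inequality follows from the first. Part (a) then holds for every design, sample size, loading and dimension.

### 3.2 Regret Guarantees and Minimax Optimality

**Theorem 3.3 (Regret upper bound).** *Under Conditions 1 and 2, with probability at least $1-\delta$, Algorithm 2 satisfies*
$$
R_T\lesssim\sqrt{\Gamma\Lambda N_T}+\min\big\{S\sqrt{\Gamma\Lambda N_T},\,S^2\Gamma^{3/2}\Lambda\big\}+\kappa S^2\Gamma\Lambda .
$$

**Remark 3.** In $\mathbb R^d$, the first entry of the minimum gives regret $S\sqrt{d\nu T\log K}+\kappa S^2d\log K$ at every horizon, up to logarithms of $ST/\delta$. The second entry shows that, as $T$ grows, the leading term has no polynomial dependence on $S$. For kernel models, $\Gamma$ can be taken as twice the maximal information gain at regularization $S^{-2}$, or one if that is larger.

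The method is not specific to the logistic link.

**Theorem 3.4 (General links).** *Assume Condition 1 and $\|\theta^*\|\le S$. Let $Y_t=g(X_t^\top\theta^*)+\varepsilon_t$, where $1/\kappa\le\dot g\le c_1$ and $|\ddot g|\le c_2$ on $[-S,S]$. Suppose that the law of $\varepsilon_t$ given the past and $X_t$ depends only on $(t,X_t)$, is centered, and has sub-Gaussian norm at most $c_3$. Define the regret with $g$ in place of $\mu$. Then a variant of Algorithm 2 satisfies*
$$R_T\le C'\sqrt{\Gamma\Lambda T}$$
*with probability at least $1-\delta$, where $C'$ depends only on $(S,\kappa,c_1,c_2,c_3)$.*

When the action set does not change, an action can be repeated. Exact debiasing is then possible through the inverse sampling of DeGroot (1959), and no norm bound is needed.

**Theorem 3.5 (Fixed action set).** *Let $\mathcal A_t=\mathcal A\subset\mathbb R^d$ for all $t$, with $|\mathcal A|\le K$. There is a policy, using only $\mathcal A$ and $T$, such that for every $\theta^*\in\mathbb R^d$,*
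$$
\mathbb ER_T\lesssim\sqrt{dN_T\log(2KT)}+d\log(2KT)\max_{x\in\mathcal A}\frac1{\dot\mu(x^\top\theta^*)}.
$$

We next turn to optimality. For $\nu\in[1/\kappa,1/4]$, let $\Theta$ be the class of instances in $\mathbb R^d$ that satisfy Conditions 1 and 2 and $N_T\le\nu T$. Let $\Theta_{\rm fix}$ be its subclass with a fixed action set. Define
$$
R^*(\Theta)=\inf_{\text{policies}}\ \sup_{\Theta}\ \mathbb ER_T,
$$
and define $R^*(\Theta_{\rm fix})$ in the same way.

**Theorem 3.6 (Regret lower bound).** *Let $\kappa\ge70$ and $S\ge4\log\kappa$, and suppose that*
$$
m:=\left\lfloor\min\Big\{\frac{\log K}{\log d},\ \frac{d}{100\log\kappa}\Big\}\right\rfloor\ge2\log\kappa .
$$
*Then, for every $T\ge2$,*
$$
R^*(\Theta)\ge R^*(\Theta_{\rm fix})\ge c\min\Big\{T,\ \sqrt{dm\nu T}+\frac{\kappa dm}{\log^3\kappa}\Big\}.
$$

**Corollary 3.7 (Minimax regret).** *Under the conditions of Theorem 3.6, let $k=\min\{\log K,d\}$. Then $R^*(\Theta)$ equals*
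$$
\min\big\{T,\ \sqrt{dk\nu T}+\kappa dk\big\}
$$
*up to a factor polynomial in $S$ and $\log(dT)$. The same holds for $R^*(\Theta_{\rm fix})$ up to a factor polynomial in $\log(dT\kappa S)$.*

**Remark 4.** The cost of the initial learning period is thus $\kappa d\min\{\log K,d\}$. It reaches $\kappa d^2$ only for exponentially large action sets. When $S$ is of order $\log\kappa$, all omitted factors are polylogarithmic for both classes. Some lower bound on $K$ is necessary, since two fixed actions can be compared at a cost that does not involve $d$.

## 4 Discussion

Fitting the initial estimator after the projection direction removes the quadratic burn-in from finite-action logistic bandits. Their dependence on the dimension is then the same as that of linear bandits.

Three limitations remain. For changing action sets, we have not determined the sharp dependence on $S$ when $S$ is much larger than $\log\kappa$. Algorithm 2 needs a valid $\kappa$, and it solves one convex program per candidate action at each coarse level. Finally, Condition 1 excludes action sets that react to past rewards; see Jin (2026) for that setting in the linear model.

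## References

Abeille, M., Faury, L., and Calauzènes, C. (2021). Instance-wise minimax-optimal algorithms for logistic bandits. *AISTATS*.

Audibert, J.-Y., Bubeck, S., and Lugosi, G. (2014). Regret in online combinatorial optimization. *Math. Oper. Res.*, 39.

Auer, P. (2002). Using confidence bounds for exploitation-exploration trade-offs. *J. Mach. Learn. Res.*, 3.

Bae, S. and Lee, D. (2026). Logistic bandits with $\tilde O(\sqrt{dT})$ regret without context diversity assumptions. *arXiv:2604.22161*.

Cai, T., Cai, T. T., and Guo, Z. (2021). Optimal statistical inference for individualized treatment effects in high-dimensional models. *J. R. Stat. Soc. Ser. B*, 83.

Chu, W., Li, L., Reyzin, L., and Schapire, R. (2011). Contextual bandits with linear payoff functions. *AISTATS*.

DeGroot, M. H. (1959). Unbiased sequential estimation for binomial populations. *Ann. Math. Statist.*, 30.

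Dong, S., Ma, T., and Van Roy, B. (2019). On the performance of Thompson sampling on logistic bandits. *COLT*.

Faury, L., Abeille, M., Calauzènes, C., and Fercoq, O. (2020). Improved optimistic algorithms for logistic bandits. *ICML*.

Filippi, S., Cappé, O., Garivier, A., and Szepesvári, C. (2010). Parametric bandits: the generalized linear case. *NeurIPS*.

Guo, Z., Rakshit, P., Herman, D. S., and Chen, J. (2021). Inference for the case probability in high-dimensional logistic regression. *J. Mach. Learn. Res.*, 22.

Jin, T. (2026). Nearly minimax-optimal regret for linear contextual bandits with arbitrary adaptive action sets. *arXiv:2609.15170*.

Jun, K.-S., Jain, L., Mason, B., and Nassif, H. (2021). Improved confidence bounds for the linear logistic model and applications to bandits. *ICML*.

Kayal, A., Vakili, S., Toni, L., Shiu, D., and Bernacchia, A. (2025). Bayesian optimization from human feedback: near-optimal regret bounds. *arXiv:2505.23673*.

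Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. *Canad. J. Math.*, 12.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lee, J., Yun, S.-Y., and Jun, K.-S. (2024). A unified confidence sequence for generalized linear models, with applications to bandits. *NeurIPS*.

Li, L., Chu, W., Langford, J., and Schapire, R. (2010). A contextual-bandit approach to personalized news article recommendation. *WWW*.

Li, L., Lu, Y., and Zhou, D. (2017). Provably optimal algorithms for generalized linear contextual bandits. *ICML*.

Li, Y., Wang, Y., and Zhou, Y. (2019). Nearly minimax-optimal regret for linearly parameterized bandits. *COLT*.

Mason, B., Jun, K.-S., and Jain, L. (2022). An experimental design approach for regret minimization in logistic bandits. *AAAI*.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.*, 22.

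Sun, J. and Xia, Y. (2025). Minimax rate-optimal inference for individualized quantile treatment effects in high-dimensional models. *arXiv:2503.18523*.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 12.

Zhao, H., He, J., Zhou, D., Zhang, T., and Gu, Q. (2023). Variance-dependent regret bounds for linear bandits and reinforcement learning: adaptivity and computational efficiency. *COLT*.

Zhao, Q. (2019). Covariate balancing propensity score by tailored loss functions. *Ann. Statist.*, 47.

## Supplementary Material

### A.1 Proof of Proposition 3.1

Let
$$
\mathcal L(\theta)=\sum_i|w_i|\ell(x_i^\top\theta,Y_i),\qquad \Psi(\theta)=\sum_iw_i\psi(x_i^\top\theta,Y_i).
$$
A minimizer $\widehat\theta_x$ exists because the problem can be restricted to the span of the $x_i$.

By (4), both $\mathcal L+\Psi$ and $\mathcal L-\Psi$ are convex, with $\nabla\mathcal L(\theta^*)=-G_1$ and $\nabla\Psi(\theta^*)=G_2$. For either sign,
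$$
\mathcal L(\widehat\theta_x)-\mathcal L(\theta^*)\pm\{\Psi(\widehat\theta_x)-\Psi(\theta^*)\}\ge(-G_1\pm G_2)^\top(\widehat\theta_x-\theta^*).
$$
Since $\mathcal L(\widehat\theta_x)\le\mathcal L(\theta^*)$ and $\|\widehat\theta_x-\theta^*\|\le2S$, it follows that
$$
|\Psi(\widehat\theta_x)-\Psi(\theta^*)|\le2S(\|G_1\|+\|G_2\|).
$$
Here $\Psi(\widehat\theta_x)=\widehat z(x)$ and $\Psi(\theta^*)=\sum_iw_iz_i+G_0$. Finally, $\sum_iw_ix_i=x-\lambda M$ and $\|M\|\le\sigma/\sqrt\lambda$, so
$$
\Big|\sum_iw_iz_i-x^\top\theta^*\Big|\le S\sqrt\lambda\,\sigma. \tag{6}
$$
Combining the last two displays proves the claim. ∎

### A.2 Proof of Proposition 3.2

We use the Bernstein form of Pinelis (1994, Theorem 3.4). If $\zeta_i$ are independent centered vectors in a Hilbert space, with $\|\zeta_i\|\le b$ and $\sum_i\mathbb E\|\zeta_i\|^2\le s^2$, then
$$
\mathbb P\Big(\Big\|\sum_i\zeta_i\Big\|>s\sqrt{2\Lambda}+\tfrac23b\Lambda\Big)\le2e^{-\Lambda}. \tag{7}
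$$
We have $\mathbb E\xi_i^2=1/\dot\mu(z_i)$ and $|\xi_i|\le1/\dot\mu(z_i)$. By (5),
$$
\sum_iw_i^2\mathbb E\xi_i^2\le\sum_iu_i(x_i^\top M)^2\le\sigma^2,\qquad 
|w_i\xi_i|\le\frac{u_i\|x_i\|_{V^{-1}}\sigma}{\dot\mu(z_i)}\le\frac\sigma{\sqrt\Lambda}. \tag{8}
$$

(a) Recall that $\|x_i\|\le1$ and $|2\mu-1|\le1$. By (7) and (8), each of $|G_0|$, $\|G_1\|$ and $\|G_2\|$ is at most $2.1\sigma\sqrt\Lambda$, except with probability $2e^{-\Lambda}$. Proposition 3.1 then bounds the error by $\{S+2.1(1+4S)\}\sigma\sqrt\Lambda\le12S\sigma\sqrt\Lambda$.

(b) Write
$$
\psi(\widetilde z_i,Y_i)-z_i=\frac{\dot\mu(z_i)}{\dot\mu(\widetilde z_i)}\xi_i+\int_{\widetilde z_i}^{z_i}\Big\{\frac{\dot\mu(s)}{\dot\mu(\widetilde z_i)}-1\Big\}ds .
$$
By (2), the coefficient of $\xi_i$ is at most $e$. By (7) and (8), these terms contribute at most $2.1e\,\sigma\sqrt\Lambda$ to the weighted sum, except with probability $2e^{-\Lambda}$.

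Again by (2), the integral is at most $e^\epsilon-1-\epsilon\le\epsilon^2$ in absolute value. Cauchy–Schwarz gives $\sum_i|w_i|\le\sigma(\sum_iu_i)^{1/2}$. Adding (6), whose right side is now $\sigma$, proves the claim. ∎

### A.3 Proof of Theorem 3.3

We write $t\in D_l$ if round $t$ is stored at level $l$.

*Step 1: the weights.* Every stored round has $u_t\le v_t\le1$. Storing it multiplies $\det(S^2V_l)$ by exactly $1+v_t\rho_l^2$. Since $\log(1+a)\ge a/2$ on $[0,1]$, the definition of $\Gamma$ gives
$$
\sum_{t\in D_l}u_t\le\sum_{t\in D_l}v_t\le2\Gamma/\rho_l^2. \tag{9}
$$
The operator $V_l$ only increases. Hence, at all times after round $t\in D_l$,
$$
u_t\|X_t\|_{V_l^{-1}}\le v_t\rho_l\le v_t/\sqrt\Lambda. \tag{10}
$$

*Step 2: conditional independence.* Say that a round which passes level $L$ ends at level $L+1$. Take independent uniform variables $U_{t,l}$ on $[0,1]$. If round $t$ ends at level $l$, generate $Y_t=\mathbb I\{U_{t,l}\le\mu(X_t^\top\theta^*)\}$. This has the law (1), because the level and the action depend only on earlier rounds.

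Let $\mathcal G_l$ be generated by all $U_{t,j}$ with $t\le T$ and $j<l$. We claim that the rounds reaching level $l$, their candidate sets on arrival, and all estimates from lower levels are $\mathcal G_l$-measurable. For $l=0$ this is Condition 1.

Suppose the claim holds for $l$. The exploration step at level $l$ does not read the responses in $D_l$. By induction on $t$, the stored rounds, features, weights and preliminary values at level $l$ are therefore $\mathcal G_l$-measurable. So are the pairs $(t,x)$ for which an estimate is requested. The estimates and the surviving sets are then $\mathcal G_{l+1}$-measurable, which proves the claim for $l+1$.

In particular, given $\mathcal G_l$, level $l$ has a fixed design and independent responses.

*Step 3: accuracy.* Let $E_l$ be the event that all estimates computed at level $l$ have error at most $\epsilon_l$. Condition on $\mathcal G_l$ and work on the $\mathcal G_l$-measurable event $\bigcap_{j<l}E_j$.

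If $l=0$, Condition 2 gives $v_t\le\dot\mu(X_t^\top\theta^*)$. If $l\ge1$, then $E_0$ and (2) give
$$
e^{-2}\dot\mu(X_t^\top\theta^*)\le v_t\le\dot\mu(X_t^\top\theta^*). \tag{11}
$$
Together with (10), this verifies (5).

An estimate is requested only when $\sigma\le\rho_l$. At a coarse level, Proposition 3.2(a) bounds its error by $\epsilon_l$. At a fine level, we have $\epsilon_l\le1/(16\sqrt\Gamma)$, and the preliminary values have error at most $2\epsilon_l$. Proposition 3.2(b) and (9) then bound the error by
$$
7\sqrt\Lambda\,\rho_l+4\epsilon_l^2\sqrt{2\Gamma}\le\epsilon_l/2+\sqrt2\,\epsilon_l/4\le\epsilon_l .
$$
Each level computes at most $KT$ estimates. A union bound shows that $\bigcap_{l\le L}E_l$ has probability at least $1-6KT(L+1)e^{-\Lambda}=1-\delta$.

*Step 4: regret.* On this event a best action is never eliminated. Every action reaching level $l\ge1$ therefore has linear predictor within $4\epsilon_{l-1}=8\epsilon_l\le4$ of $z_t^*$. By (2), a round ending at such a level costs at most $8e^4\epsilon_l\dot\mu(z_t^*)$.

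For $t\in D_l$, (2) and (11) also give $\dot\mu(z_t^*)\le e^6v_t$. By (9), the total regret at level $1\le l\le L$ is at most
$$
C\epsilon_l\min\{N_T,\ \Gamma/\rho_l^2\}.
$$
We sum over levels using
$$
\sum_{l\ge0}\min\{2^{-l}a,\,2^lb\}\le4\sqrt{ab}. \tag{12}
$$
The fine levels contribute at most $C\sqrt{\Gamma\Lambda N_T}$. The coarse levels with $l\ge1$ contribute at most $CS\sqrt{\Gamma\Lambda N_T}$. They also contribute at most $C2^{l_0}S^2\Gamma\Lambda\lesssim S^2\Gamma^{3/2}\Lambda$.

By (9), at most $2\kappa\Gamma/\rho_0^2\lesssim\kappa S^2\Gamma\Lambda$ rounds end at level $0$, and each costs at most one. Level $L+1$ contributes at most $C2^{-L}N_T\le C$. Adding these terms completes the proof. ∎

### A.4 Proof of Theorem 3.4

In Algorithm 1, use $\psi(s,y)=s+\{y-g(s)\}/\dot g(s)$ and $\ell(s,y)=\int_0^sg-ys$. If all $u_i\le1$, then $\sum_iw_i^2\le\sigma^2$. Put $s_i=x_i^\top\widehat\theta_x$.

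First-order optimality gives $\sum_i|w_i|\{g(s_i)-Y_i\}(s_i-z_i)\le0$. Hence
$$
\sum_i|w_i|(s_i-z_i)^2\le2\kappa S\Big\|\sum_i|w_i|\varepsilon_ix_i\Big\|.
$$
Let $\phi=1/\dot g-1/\dot g(0)$, which vanishes at zero and is $\kappa^2c_2$-Lipschitz. Taylor's formula and (6), with $\lambda=S^{-2}$, give
$$
|\widehat z(x)-x^\top\theta^*|\le\sigma+\kappa^2c_2S\Big\|\sum_i|w_i|\varepsilon_ix_i\Big\|+\kappa\Big|\sum_iw_i\varepsilon_i\Big|+\sup_{\|\theta\|\le S}\Big|\sum_iw_i\varepsilon_i\phi(x_i^\top\theta)\Big|.
$$

Fix $p\ge2$, and let $r_i$ be independent random signs. By symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12), the $L_p$ norm of the supremum is at most $4\kappa^2c_2S$ times that of $\|\sum_ir_iw_i\varepsilon_ix_i\|$. The contraction is applied conditionally on the noise.

Now let $\eta_i$ be any independent centered variables with sub-Gaussian norm at most $c_3$. Minkowski's inequality in an orthonormal basis gives
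$$
\Big(\mathbb E\Big\|\sum_iw_i\eta_ix_i\Big\|^p\Big)^{2/p}\le\sum_j\Big\|\sum_iw_i\eta_ix_{ij}\Big\|_{L_p}^2\le Cc_3^2p\sigma^2 .
$$
The same bound holds for the scalar sum. Taking $p=\max\{2,\Lambda\}$ and applying Markov's inequality, the error is at most $C''\sqrt\Lambda\,\sigma$ with probability at least $1-e^{-\Lambda}$. Here $C''\ge1$ depends only on $(S,\kappa,c_2,c_3)$.

Run Algorithm 2 with this estimator at all levels, with $v_t=1$ and $\rho_l=\epsilon_l/(C''\sqrt\Lambda)$. Inequality (9) and Step 2 of Section A.3 still apply, with rewards generated by quantile transforms of the $U_{t,l}$. A union bound shows that, with probability at least $1-\delta$, every estimate at every level $l$ has error at most $\epsilon_l$.

At most $\min\{T,2\Gamma/\rho_l^2\}$ rounds end at level $l\le L$, and each costs at most $8Sc_1\epsilon_l$. Level $L+1$ costs at most $4c_1$ in total. The result follows from (12). ∎

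### A.5 Proof of Theorem 3.5

*An unbiased response.* A *block* plays one action $x$ until both outcomes have appeared. Let $p=\mu(x^\top\theta^*)$, and let $\tau_y$ be the first time in the block at which outcome $y$ occurs. The expected block length is at most $1/p+1/(1-p)=1/\dot\mu(x^\top\theta^*)$.

With $H_j=\sum_{i\le j}1/i$ and $H_0=0$, set $Z=H_{\tau_0-1}-H_{\tau_1-1}$. Let $W$ be a sum of $\tau_1$ auxiliary independent standard exponential variables. Then $pW$ is standard exponential, and
$$
H_{\tau_1-1}+\log p=\mathbb E\{\log(pW)+\gamma\mid\tau_1\},
$$
where $\gamma$ is Euler's constant. By Jensen's inequality, the left side is centered and has sub-exponential norm at most $C$. The same holds for $H_{\tau_0-1}+\log(1-p)$, and hence for their difference $Z-x^\top\theta^*$.

*The design.* Let $A\subset\mathcal A$, and work in its span, of dimension $r\le\min\{d,K\}$. By Kiefer and Wolfowitz (1960), some distribution on $A$ has a second moment matrix $\Sigma$ with $\max_{x\in A}\|x\|^2_{\Sigma^{-1}}=r$.

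For $n$ independent draws from it, the matrix Chernoff bound (Tropp, 2012) gives $V:=\sum_ix_ix_i^\top\succeq n\Sigma/2$, except with probability $re^{-n/(8r)}$. Thus, if $n\ge8r\log(2r)$, there is a list of $n$ actions in $A$ with $\max_{x\in A}\|x\|^2_{V^{-1}}\le2d/n$.

*The policy.* Start with $A=\mathcal A$. In phase $l=0,1,\dots$, run one block for each entry of such a list of length $n_l=\lceil C4^ld\log(2KT)\rceil$. Estimate $x^\top\theta^*$ by least squares from the responses $Z$, and eliminate as in Algorithm 2. The horizon is reached by phase $L$.

The least squares weights $w_i=x^\top V^{-1}x_i$ satisfy $\sum_iw_i^2\le2d/n_l$ and $\max_i|w_i|\le2d/n_l$. For large $C$, Bernstein's inequality for sub-exponential variables and a union bound show that, with probability at least $1-1/T$, all errors in each phase $l\le L$ are at most $\epsilon_l$. The complementary event costs at most one in expectation.

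Phase $0$ has expected regret at most $n_0\max_x1/\dot\mu(x^\top\theta^*)$. Suppose that the phases before $l\ge1$ were accurate. By (2), each round of phase $l$ then costs at most $C\epsilon_lN_T/T$, and each block has expected length at most $CT/N_T$. The phase therefore costs at most $C\epsilon_l\min\{N_T,n_l\}$ in expectation. Summing by (12) proves the theorem. ∎

### A.6 Proof of Theorem 3.6

We use a product action set familiar from combinatorial bandits (Audibert et al., 2014). To obtain the second term, we stop the experiment after a prescribed number of successes.

*Step 1: construction.* Let $q=\lfloor(d-1)/m\rfloor$. Then $q\ge96\log\kappa$, $q^m\le K$ and $m^2q\ge dm/2$. Define $0\le b\le B$ by $\dot\mu(b)=\nu$ and $\dot\mu(B)=1/\kappa$, so that $\kappa-3\le e^B\le\kappa$.

Let $e_1,\dots,e_q$ be the standard basis of $\mathbb R^q$, and put $e_0=0$. For $a\in[q]^m$, $h\in\{0,\dots,q\}^m$ and $0<\Delta\le b+B$, set
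$$
x_a=\frac1{\sqrt2}\Big(1,\frac{e_{a_1}}{\sqrt m},\dots,\frac{e_{a_m}}{\sqrt m}\Big),\qquad
\theta_h=\sqrt2\Big(b-\Delta,\frac{\Delta e_{h_1}}{\sqrt m},\dots,\frac{\Delta e_{h_m}}{\sqrt m}\Big),
$$
padded with zeros to dimension $d$. Then
$$
x_a^\top\theta_h=b-\Delta+\Delta\,o(a,h),\qquad o(a,h)=\frac1m\sum_{j=1}^m\mathbb I\{a_j=h_j\}.
$$
All predictors lie in $[-B,B]$, and $\|\theta_h\|\le\sqrt{10}B\le S$. For $h\in[q]^m$ the best predictor is $b$, so the instance belongs to $\Theta_{\rm fix}$.

Fix a policy, and let $a_t$ be its action in round $t$. Write $o_t=o(a_t,h)$, and let $\overline{\mathbb E}$ denote expectation with $h$ uniform on $[q]^m$. Let $h^j$ be $h$ with its $j$th entry replaced by zero.

We use two elementary inequalities. For laws $P,Q$ and a statistic $f\in[0,1]$,
$$
\mathbb E_Pf\le2\mathbb E_Qf+2\,\mathrm{KL}(Q\|P). \tag{13}
$$
This follows from $dP\le2\,dQ+2(\sqrt{dP}-\sqrt{dQ})^2$ and $\int(\sqrt{dP}-\sqrt{dQ})^2\le\mathrm{KL}(Q\|P)$. Next, by Taylor's formula and (2), if $|s-s'|\le1$ then
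$$
\mathrm{KL}\big(\mathrm{Bernoulli}\{\mu(s)\}\,\|\,\mathrm{Bernoulli}\{\mu(s')\}\big)\le2(s-s')^2\dot\mu(s). \tag{14}
$$
The predictors under $h^j$ and $h$ differ by $\Delta/m\le1$ when $a_j=h_j$, and agree otherwise.

*Step 2: the first term.* Take $\Delta=\min\{1,m\sqrt{q/(44\nu T)}\}$. Then $\nu/e\le\dot\mu\le e\nu$ on $[b-\Delta,b]$. Let $f_{j,i}=T^{-1}\sum_t\mathbb I\{a_{t,j}=i\}$. The chain rule and (14) give
$$
\mathrm{KL}(P_{h^j}\|P_h)\le2e\nu T(\Delta/m)^2\,\mathbb E_{h^j}f_{j,h_j}.
$$
The law $P_{h^j}$ does not depend on $h_j$, and $\sum_if_{j,i}=1$. Averaging (13) over $h$ therefore yields
$$
\overline{\mathbb E}f_{j,h_j}\le\frac{2+4e\nu T\Delta^2/m^2}{q}\le\frac12 .
$$
Averaging over $j$ gives $\overline{\mathbb E}\sum_to_t\le T/2$. Round $t$ costs at least $\nu\Delta(1-o_t)/e$, so
$$
\overline{\mathbb E}R_T\ge\frac{\nu\Delta T}{2e}\ge c\min\{\nu T,\sqrt{dm\nu T}\}. \tag{15}
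$$

*Step 3: the second term.* Take $\Delta=b+B$, so that the predictor in round $t$ is $-B+\Delta o_t$. Define
$$
J_0=\Big\lfloor\frac{m^2q}{48\Delta^3}\Big\rfloor,\qquad n=\min\Big\{T,\Big\lfloor\frac{J_0e^{B-1}}6\Big\rfloor\Big\},\qquad J=\lceil6ne^{1-B}\rceil .
$$
Since $m\ge\Delta$, $q\ge48\Delta$ and $e^{B-1}\ge24$, we have $1\le J\le J_0$, $n\ge2$ and $J\le n/4+1$.

Let $\tau$ be the smaller of $n$ and the time of the $J$th success. Redefine
$$
f_{j,i}=\frac1J\sum_{t\le\tau}Y_t\,\mathbb I\{a_{t,j}=i\},\qquad\text{so that}\quad\sum_if_{j,i}\le1 .
$$
Let $P_h^\tau$ be the law of the history stopped at $\tau$. The event $\{t\le\tau\}$ is determined before round $t$. The chain rule, (14) and $\dot\mu\le\mu$ therefore give
$$
\mathrm{KL}(P^\tau_{h^j}\|P^\tau_h)\le\frac{2\Delta^2}{m^2}\,\mathbb E_{h^j}\sum_{t\le\tau}\mu(x_{a_t}^\top\theta_{h^j})\,\mathbb I\{a_{t,j}=h_j\}=\frac{2\Delta^2J}{m^2}\,\mathbb E_{h^j}f_{j,h_j}.
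$$
Averaging (13) over $h$ and $j$ as before,
$$
\Delta\,\overline{\mathbb E}\sum_{t\le\tau}Y_to_t\le J\Big(\frac{2\Delta}q+\frac{4\Delta^3J}{m^2q}\Big)\le\frac J6 .
$$
A round with $o_t<1/\Delta$ succeeds with probability at most $e^{1-B}$. Since $Y_t\le\Delta Y_to_t+Y_t\mathbb I\{o_t<1/\Delta\}$,
$$
\overline{\mathbb E}\sum_{t\le\tau}Y_t\le\frac J6+ne^{1-B}\le\frac J3 .
$$
By Markov's inequality, $\tau<n$ has probability at most $1/3$, so $\overline{\mathbb E}\tau\ge2n/3$. The regret in each round is nonnegative and $\mu(b)\ge1/2$. Hence
$$
\overline{\mathbb E}R_T\ge\mu(b)\,\overline{\mathbb E}\tau-\overline{\mathbb E}\sum_{t\le\tau}Y_t\ge\frac{n-J}3\ge\frac n{12}\ge c\min\Big\{T,\frac{\kappa dm}{\log^3\kappa}\Big\}. \tag{16}
$$

*Step 4: conclusion.* If $\nu T\ge dm$, the theorem follows from (15) and (16). Otherwise $\sqrt{dm\nu T}\le dm\lesssim\kappa dm/\log^3\kappa$, and (16) suffices. ∎

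### A.7 Proof of Corollary 3.7

The lower bounds follow from Theorem 3.6, because $m\ge ck/(\log d\,\log\kappa)$ and $\log\kappa\le S/4$.

For the upper bounds, replace each $\mathcal A_t$ by a subset that is a $1/(ST)$-net and has at most $\min\{K,(3ST)^d\}$ elements. This lowers each $z_t^*$ by at most $1/T$. It therefore adds at most $1/4$ to the regret and, by (2), multiplies $N_T$ by at most $e$.

For $\Theta$, apply Theorem 3.3 with $\delta=1/T$ and $\Gamma=d\log(e+S^2T/d)$. For $\Theta_{\rm fix}$, apply Theorem 3.5. In both cases, also use $R_T\le T$. ∎
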